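\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\XX}{\mathfrak{X}_\zeta}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
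\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of quantitative weak mixing]{A short proof of quantitative weak mixing for self-affine tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marshall-Maldonado showed that strongly totally non-Pisot self-affine tiling systems have uniformly log-H\"older spectral measures and a logarithmic rate of weak mixing. We give a short elementary proof. It rests on the fact that the largest twisted mean of an observable over supertiles of order $n$ does not increase with $n$. No theorem on deviation of ergodic averages is used, and the self-similar and self-affine cases are treated together. The tiles need not be polyhedra and the expansion need not be diagonalizable.
\end{abstract}

\maketitle

\section{Introduction}

The sharp peaks in the diffraction pattern of a quasicrystal have a dynamical meaning: when the material is modelled by a tiling of $\R^d$, they come from eigenvalues of the translation action $\phi$ on a space of tilings. For a tiling produced by a \textit{substitution}, the existence of eigenvalues is governed by the arithmetic of the expanding linear map $L$ which inflates the tiles. When only the trivial eigenvalue is present the system is weakly mixing. One may then ask how little mass the spectral measures give to small cubes, and how fast correlations decay on average.

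The earlier results closest to this note are the following.
\begin{itemize}
\item In \cite{BS14} A. Bufetov and B. Solomyak found a log-H\"older modulus of continuity for self-similar tilings of the line whose expansion factor has another Galois conjugate outside the closed unit disk.
\item In \cite{MM} J. Marshall-Maldonado extended this to self-affine tilings of $\R^d$ with a \textit{strongly totally non-Pisot} expansion (Definition \ref{def:stnp}). His bounds are uniform in the spectral parameter and yield a logarithmic rate of weak mixing.
\item In \cite{BMS} these three authors obtained similar bounds for substitution $\Z$-actions, and in \cite{MS} J. Marshall-Maldonado and B. Solomyak obtained slower rates for flows of Salem type.
\item In \cite{Tre} R. Trevi\~no studied quantitative weak mixing for random substitution tilings.
\end{itemize}

Our purpose is to give a simpler proof of the main results of \cite{MM}. For a strongly totally non-Pisot substitution and a Lipschitz cylindrical function $f$ of zero mean, we show in Theorem \ref{thm:twisted} that
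\[
\left|\int_{[-R,R]^d} e^{2\pi i\,\om\cdot\bs} f(\phi_{\bs}(\bX))\,d\bs\right|\le C\norm{f}_{\Lip}\,R^d\log(R)^{-\alpha}
\]
for all tilings $\bX$, all $\om\in\R^d$ and all $R\ge2$. The bounds for spectral measures (Theorem \ref{thm:main}) and for correlations (Theorem \ref{thm:corr}) follow in a few lines. They contain the self-similar results \cite[Theorems 5.3 and 5.4]{MM} and, up to one necessary correction, the self-affine results \cite[Theorems 6.4 and 6.5]{MM}. The latter two are printed with $\norm{f}_\infty$ in place of $\norm{f}_{\Lip}$, although the argument given for them produces the Lipschitz norm. We show that the printed inequalities hold beyond a threshold depending on $f$, and that they are false without this dependence.

The proofs in \cite{MM,BMS,MS} follow a common plan: a Riesz product is estimated for $\om\ne\bzero$, and the outcome is glued to a separate estimate at the origin. In \cite{MM} the estimate at the origin comes from the deviation theorems of \cite{BS13} in the self-similar case and of \cite{ST} in the self-affine case. The second of these uses the cohomology of the tiling space, which is why polyhedral tiles are assumed there.

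We work instead with one number, the largest modulus $A_n(\om)$ of a twisted mean of $f$ over a supertile of order $n$. A mean over a supertile is a convex combination of means over smaller supertiles, so $A_n(\om)$ is non-increasing in $n$. Each frequency may therefore be examined at whichever order is most convenient. A very large frequency is dealt with on single tiles. A very small one is dealt with at an order where the twist is still almost constant, and there the Perron--Frobenius theorem replaces both deviation theorems. At the remaining frequencies, $A_n(\om)$ drops by a fixed factor when $n$ is multiplied by a constant. The argument also dispenses with the unique composition theorem \cite{Sol98} and the tower decomposition, with control points and the results of \cite{KS}, and with the eigenvalue criterion of \cite{Sol97}, all of which are used in \cite{MM}.

Several ingredients are borrowed, although we prove them in full. The recursion over supertiles and the cancellation produced by a return vector come from \cite[Sections 2 and 3]{BS14}. Filling a cube with supertiles of a single order is familiar from proofs of unique ergodicity, see \cite{LMS}. Proposition \ref{prop:arith} is a streamlined form of the Diophantine step in \cite[Section 5]{BS14}, \cite[Section 4]{MM} and \cite[Section 3]{BMS}, which goes back to Pisot and Salem. The passage from twisted integrals to spectral measures is due to Hof \cite{Hof}, and the passage to correlations is the standard one, also used in \cite{MM}.

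Section 2 fixes the notation. Section 3 contains the properties of $A_n(\om)$, and Section 4 the only step where the non-Pisot condition is used. The main theorems are proved in Section 5. Section 6, which is not needed for the proof, discusses the supremum norm.

\section{Background on tiling spaces}

We write $\abs{\cdot}$ for the Euclidean norm, $\norm{L}$ for the corresponding operator norm and $\vol$ for Lebesgue measure. For $x\in\R$, let $e[x]=e^{2\pi ix}$ and let $\norm{x}_{\R/\Z}$ be the distance from $x$ to $\Z$. Put $C_R=[-R,R]^d$ and $C_r^{\om}=\om+C_r$.

\subsection{Substitutions}
A \textbf{tile} is a compact subset of $\R^d$, equal to the closure of its interior, with a marked interior point called its puncture. Fix \textbf{prototiles} $T_1,\dots,T_m$, distinct and punctured at the origin, and let $D$ be their largest diameter. All our tiles are translates $T_k+\bx$. A \textbf{patch} is a finite set of tiles with disjoint interiors, and a \textbf{tiling} is a set of tiles with disjoint interiors which covers $\R^d$.

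Let $L$ be a linear map of $\R^d$ whose eigenvalues have modulus greater than $1$. A \textbf{substitution} $\zeta$ with expansion $L$ assigns to each $T_j$ a patch $\zeta(T_j)$ whose union is $LT_j$. It is iterated by the rule $\zeta(T_j+\bx)=\zeta(T_j)+L\bx$, and the translates of the patches $\zeta^n(T_j)$ are the \textbf{supertiles} of order $n$. The space $\XX$ consists of the tilings all of whose patches are contained in supertiles. The group $\R^d$ acts on it by $\phi_{\bs}(\bX)=\bX-\bs$.

As in \cite{MM}, we assume that $\zeta$ is \textbf{self-affine} (it fixes a tiling in $\XX$), has finite local complexity, and is \textbf{primitive}: for large $n$, every $\zeta^n(T_j)$ contains a translate of every prototile. It follows that a given supertile has a translate inside every supertile of sufficiently high order. We give $\XX$ its usual topology and let $\mu$ be a $\phi$-invariant Borel probability measure.

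The only result on tilings that we quote is that the tiles of a self-affine tiling have boundaries of Lebesgue measure zero \cite[Proposition 1.1]{Pra}. Thus volumes add up over the tiles of a patch.

\begin{definition}[{\cite[Definition 3.8]{MM}}]\label{def:stnp}
The substitution is \textbf{strongly totally non-Pisot} if every eigenvalue of $L$ is an algebraic integer having a Galois conjugate $\theta$ such that $\abs{\theta}>1$ and $\theta$ is not an eigenvalue of $L$.
\end{definition}

An example on the line is the square of $1\mapsto1222$, $2\mapsto1$, with tiles of lengths $(1+\sqrt{13})/2$ and $1$.

\subsection{Spectral measures and twisted Birkhoff integrals}
The \textbf{spectral measure} of $f,g\in L^2(\XX,\mu)$ is the complex measure $\sigma_{f,g}$ on $\R^d$ such that
\[
\langle f\circ\phi_{\bs},g\rangle=\int_{\R^d}e[-\om\cdot\bs]\,d\sigma_{f,g}(\om),\qquad \bs\in\R^d.
\]
Its total variation is at most $\norm{f}_2\norm{g}_2$, and $\sigma_f=\sigma_{f,f}$ is positive. The \textbf{twisted Birkhoff integral} of $f$ is
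\[
S_R^f(\bX,\om)=\int_{C_R}e[\om\cdot\bs]\,f(\phi_{\bs}(\bX))\,d\bs .
\]

\begin{definition}
For $1\le k\le m$, let $\psi_k:\R^d\to\C$ be a bounded Borel function which vanishes outside the interior of $T_k$. For a patch or tiling $\bP$ put
\[
F_{\bP}(\bs)=\sum_{T_k+\bx\in\bP}\psi_k(\bs-\bx).
\]
The \textbf{cylindrical function} with profiles $\psi_k$ is $f(\bX)=F_{\bX}(\bzero)$, so that $f(\phi_{\bs}(\bX))=F_{\bX}(\bs)$. It is called Lipschitz, or smooth, if its profiles are. We set $\norm{f}_\infty=\max_k\sup\abs{\psi_k}$ and $\norm{f}_{\Lip}=\max_k(\sup\abs{\psi_k}+\Lip(\psi_k))$.
\end{definition}

The letter $C$, and the constants implied by $\mathcal{O}(\cdot)$, depend only on $\zeta$ and may change from line to line.

\section{Preliminary results}

\subsection{Means over supertiles}
For a cylindrical function $f$ and $n\ge0$ define
\[
a_n(j,\om)=\frac1{\vol(L^nT_j)}\int_{L^nT_j}e[\om\cdot\bs]\,F_{\zeta^n(T_j)}(\bs)\,d\bs,\qquad
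A_n(\om)=\max_j\abs{a_n(j,\om)}.
\]
Translating a supertile by $\by$ multiplies its twisted mean by $e[\om\cdot\by]$. The patch $\zeta^{n+q}(T_j)$ is the union of the supertiles $\zeta^n(T_k)+L^n\bx$ with $T_k+\bx\in\zeta^q(T_j)$. Hence, for every $q\ge1$,
\begin{equation}\label{eq:rec}
a_{n+q}(j,\om)=\sum_{T_k+\bx\in\zeta^q(T_j)}\frac{\vol(T_k)}{\vol(L^qT_j)}\;e[\om\cdot L^n\bx]\;a_n(k,\om).
\end{equation}
The volume ratios in this sum add up to $1$, and therefore
\begin{equation}\label{eq:mono}
\norm{f}_\infty\ge A_0(\om)\ge A_1(\om)\ge A_2(\om)\ge\cdots.
\end{equation}

\begin{lemma}\label{lem:drop}
There are a basis $\bv_1,\dots,\bv_d$ of $\R^d$, an integer $q\ge1$ and $w>0$, depending only on $\zeta$, such that for all $n$, $i$ and $\om$,
\[
A_{n+q}(\om)\le\Bigl(1-w\bigl(2-\abs{1+e[\om\cdot L^n\bv_i]}\bigr)\Bigr)A_n(\om).
\]
\end{lemma}

\begin{proof}
Call $\bv\neq\bzero$ a return vector if some supertile contains two tiles $T$ and $T+\bv$. If all return vectors lay in a hyperplane through the origin, every supertile would be covered by $m$ parallel slabs of width $D$, one for each prototile. This is impossible, since the sets $L^nT_j$ contain arbitrarily large balls. So there is a basis $\bv_1,\dots,\bv_d$ of return vectors.

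By primitivity there is $q$ such that, for all $i$ and $j$, the patch $\zeta^q(T_j)$ contains two tiles $T_k+\bx$ and $T_k+\bx+\bv_i$. Add the two corresponding terms of \eqref{eq:rec} before applying the triangle inequality. This gives the claim with $w=\min_{j,k}\vol(T_k)/\vol(L^qT_j)$.
\end{proof}

\subsection{From supertiles to cubes}

\begin{lemma}\label{lem:cube}
For all $\bX\in\XX$, $\om\in\R^d$, $R>0$ and $n\ge0$,
\[
\frac{\abs{S_R^f(\bX,\om)}}{(2R)^d}\le A_n(\om)+\frac{dD\norm{L}^n}{R}\,\norm{f}_\infty .
\]
\end{lemma}

\begin{proof}
The tiles of $\bX$ which meet $C_R$ belong to a common supertile, whose order we may take to be at least $n$ by primitivity. Split it into supertiles of order $n$. Each of those contained in $C_R$ contributes to $S_R^f(\bX,\om)$ at most $A_n(\om)$ times its volume. The rest of $C_R$ is within distance $D\norm{L}^n$ of $\partial C_R$, so it has volume at most $2d(2R)^{d-1}D\norm{L}^n$.
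\end{proof}

\subsection{Large and small frequencies}

\begin{lemma}\label{lem:ends}
There is $\rho=\rho(\zeta)\in(0,1)$ such that, if $\norm{f}_{\Lip}\le1$ and $\int f\,d\mu=0$, then
\begin{enumerate}
\item[(i)] $A_0(\om)\le1/\abs{\om}$ for all $\om\ne\bzero$;
\item[(ii)] $A_l(\om)\le C\rho^l+2\pi D\norm{L}^l\abs{\om}$ for all $\om\in\R^d$ and $l\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\by=\om/(2\abs{\om}^2)$, so that $e[\om\cdot\by]=-1$. Then
\[
2\vol(T_j)\,a_0(j,\om)=\int_{\R^d} e[\om\cdot\bs]\bigl(\psi_j(\bs)-\psi_j(\bs+\by)\bigr)\,d\bs .
\]
The integrand is bounded by $\abs{\by}=1/(2\abs{\om})$ and vanishes outside a set of volume at most $2\vol(T_j)$.

(ii) For $\bs\in L^lT_j$ we have $\abs{e[\om\cdot\bs]-1}\le2\pi D\norm{L}^l\abs{\om}$, so it is enough to treat $\om=\bzero$. In this case \eqref{eq:rec} with $q=1$ reads $a_{l+1}(\cdot,\bzero)=Wa_l(\cdot,\bzero)$, where $W$ is a primitive stochastic matrix. By the Perron--Frobenius theorem, $W^l$ converges exponentially fast to a stochastic matrix with equal rows. So there is a convex combination $c$ of the numbers $a_0(j,\bzero)$ such that
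\[
\abs{a_l(j,\bzero)-c}\le C\rho^l\qquad\text{for all } j,l.
\]
Lemma \ref{lem:cube}, applied to the profiles $\psi_k-c\mathbf{1}_{\operatorname{int}T_k}$, gives
\[
\abs{(2R)^{-d}S_R^f(\bX,\bzero)-c}\le C\rho^l+C\norm{L}^l/R.
\]
Integrating with respect to $\mu$, and letting first $R$ and then $l$ tend to infinity, we find $c=\int f\,d\mu=0$.
\end{proof}

\section{A Diophantine estimate for strongly totally non-Pisot substitutions}

Let $\bv_1,\dots,\bv_d$ be the basis of Lemma \ref{lem:drop}. To make use of that lemma we need orders $l$ at which some $\om\cdot L^l\bv_i$ is far from the integers.

\begin{prop}\label{prop:arith}
Let $\zeta$ be strongly totally non-Pisot. There are $b>1$, $\delta\in(0,1/2]$ and positive integers $K,n_0$, depending only on $\zeta$, with the following property. If $n\ge n_0$ and $b^{-n}\le\abs{\om}\le b^n$, then
\[
\norm{\om\cdot L^l\bv_i}_{\R/\Z}\ge\delta\qquad\text{for some $i$ and some integer } l\in[n,Kn].
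\]
\end{prop}

\begin{proof}
Let $p\in\Z[x]$ be the product of the minimal polynomials of the $d$ eigenvalues of $L$, counted with multiplicity. It is monic and divisible by the characteristic polynomial $\chi$ of $L$. Let $t=\deg p$ and let $B$ be the companion matrix of $p$. This is an invertible matrix with integer entries, which maps $(u_l,\dots,u_{l+t-1})$ to $(u_{l+1},\dots,u_{l+t})$ whenever $(u_l)$ satisfies the linear recurrence given by $p$. On $\C^t$ we use the norm $\norm{\cdot}_\infty$. Put $\delta=1/(1+\norm{B}_\infty)$, and fix $b>1$ smaller than the modulus of every root of $p$ outside the closed unit disk.

Let $\F\subset\C$ be the splitting field of $p$ and $\nu=[\F:\Q]$. For a root $\lambda$ of $p$, let $E_\lambda$ be the projection onto the generalized $\lambda$-eigenspace of $B$ along the other ones. These matrices commute with $B$, add up to the identity and have entries in $\F$. As $B$ is rational, $\tau(E_\lambda)=E_{\tau(\lambda)}$ for $\tau\in\operatorname{Gal}(\F/\Q)$. We shall use Liouville's inequality in the form
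\begin{equation}\label{eq:liou}
\norm{E_\lambda\bz}_\infty\ge C^{-1}\norm{\bz}_\infty^{-\nu}\qquad\text{if }\bz\in\Z^t\text{ and }E_\lambda\bz\ne\bzero.
\end{equation}
To see this, fix an integer $N\ge1$ such that the entries of $NE_\lambda$ are algebraic integers. A nonzero coordinate $y$ of $NE_\lambda\bz$ then satisfies $1\le\prod_\tau\abs{\tau(y)}\le\abs{y}\,(C\norm{\bz}_\infty)^{\nu-1}$.

Now let $b^{-n}\le\abs{\om}\le b^n$. We have $\abs{(L^{\sf T})^n\om}\ge b^{-n}/\norm{L^{-n}}$, and the right-hand side tends to infinity by the choice of $b$. So there is $n_0\ge t$, independent of $\om$, such that if $n\ge n_0$ then one of the basis vectors, say $\bv$, satisfies $\abs{\om\cdot L^n\bv}\ge1$. By the Cayley--Hamilton theorem, the vectors
\[
\bu_l=(\om\cdot L^l\bv,\ \dots,\ \om\cdot L^{l+t-1}\bv)
\]
satisfy $\bu_{l+1}=B\bu_l$ and $\chi(B)\bu_l=\bzero$.

Suppose that the conclusion fails for this $n$ and $\om$ and some $K\ge3$, and put $M=(K-2)n$. For $n\le l\le n+M$ we can write
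\[
\bu_l=\bz_l+\beps_l,\qquad\bz_l\in\Z^t,\quad\norm{\beps_l}_\infty<\delta .
\]
Here $\bz_n\ne\bzero$ by the choice of $\bv$, and $\norm{\bz_n}_\infty\le C(b\norm{L})^n$. For $n\le l<n+M$, the integer vector $B\bz_l-\bz_{l+1}=\beps_{l+1}-B\beps_l$ has norm less than $1$, so it vanishes. Thus $\beps_{n+M}=B^M\beps_n$.

Since $\bz_n\ne\bzero$, there is a root $\lambda$ of $p$ with $E_\lambda\bz_n\ne\bzero$. It is conjugate to an eigenvalue of $L$, so by hypothesis it has a conjugate $\theta=\tau(\lambda)$ with $\abs{\theta}>1$ and $\chi(\theta)\ne0$. On the one hand, $E_\theta\bz_n=\tau(E_\lambda\bz_n)\ne\bzero$. On the other hand $E_\theta\bu_n=\bzero$, because $\chi(B)$ annihilates this vector and is invertible on the range of $E_\theta$. Therefore
\[
\bzero\ne E_\theta\bz_n=-E_\theta\beps_n=-B^{-M}E_\theta\,\beps_{n+M}.
\]
The last vector has norm at most $Cb^{-M}$, since the spectral radius of $B^{-1}E_\theta$ is $1/\abs{\theta}<1/b$. Comparing with \eqref{eq:liou}, we get
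\[
b^{(K-2)n}\le C\,(b\norm{L})^{\nu n},
\]
where $C\ge1$ does not depend on $K$, $n$ or $\om$. Taking $n$th roots gives $b^{K-2}\le C(b\norm{L})^\nu$. Any $K\ge3$ which violates this inequality has the required property.
\end{proof}

\section{Uniform bounds}

Throughout this section $\zeta$ is a strongly totally non-Pisot substitution as in Section 2, and $f$ is a Lipschitz cylindrical function of zero mean.

\begin{theorem}\label{thm:twisted}
There are $C,\alpha>0$, depending only on $\zeta$, such that for all $\bX\in\XX$, $\om\in\R^d$ and $R\ge2$,
\[
\abs{S_R^f(\bX,\om)}\le C\norm{f}_{\Lip}\,R^d\log(R)^{-\alpha}.
\]
\end{theorem}

\begin{proof}
Assume $\norm{f}_{\Lip}=1$, fix $\om$ and write $A_n=A_n(\om)$. Take the constants of Lemma \ref{lem:drop} and Proposition \ref{prop:arith}, enlarging $n_0$ so that $n_0\ge q$. Put
\[
Q=K+1,\qquad\kappa=\max\{1/2,\ 1-2w(1-\cos\pi\delta)\}<1 .
\]
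We claim that there is $H=H(\zeta)\ge1$ such that
\begin{equation}\label{eq:step}
A_{Qn}\le\max\{\kappa A_n,\ H/n\}\qquad\text{for all }n\ge n_0 .
\end{equation}
In each of the three cases below we use the monotonicity \eqref{eq:mono}.

\smallskip\noindent\textbf{Case 1:} $b^{-n}\le\abs{\om}\le b^n$. Take $i$ and $l\in[n,Kn]$ from Proposition \ref{prop:arith}. Then $\abs{1+e[\om\cdot L^l\bv_i]}\le2\cos\pi\delta$, and Lemma \ref{lem:drop} gives $A_{Qn}\le A_{l+q}\le\kappa A_l\le\kappa A_n$.

\smallskip\noindent\textbf{Case 2:} $\abs{\om}>b^n$. By Lemma \ref{lem:ends}(i), $A_{Qn}\le A_0\le b^{-n}=\mathcal{O}(1/n)$.

\smallskip\noindent\textbf{Case 3:} $\abs{\om}<b^{-n}$. By Lemma \ref{lem:ends}(ii) with $l=\lfloor\sqrt n\rfloor$,
\[
A_{Qn}\le A_l\le C\rho^l+2\pi D\norm{L}^lb^{-n}=\mathcal{O}(1/n).
\]

This proves \eqref{eq:step}. Since $A_{n_0}\le1$ and $Q^{-j}\le2^{-j}\le2\kappa^{j+1}$, induction gives $A_{n_0Q^j}\le2H\kappa^j$ for all $j\ge0$. By monotonicity once more,
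\[
A_n\le C(n+1)^{-\alpha}\quad\text{for all }n\ge0,\qquad\text{where }\alpha=\frac{\log(1/\kappa)}{\log Q}.
\]
Now apply Lemma \ref{lem:cube} with $n=\lfloor\log R/(2\log\norm{L})\rfloor$. The first term there is $\mathcal{O}(\log(R)^{-\alpha})$ and the second is $\mathcal{O}(R^{-1/2})$.
\end{proof}

\begin{theorem}\label{thm:main}
With the same $\alpha$ and some $C=C(\zeta)$, for all $\om\in\R^d$ and $0<r\le1/8$,
\[
\sigma_f(C_r^{\om})\le C\norm{f}_{\Lip}^2\log(1/r)^{-2\alpha}.
\]
\end{theorem}

\begin{proof}
Let $R=1/(4r)\ge2$. By the definition of $\sigma_f$, and since $\sin(x)/x\ge2/\pi$ for $\abs{x}\le\pi/2$,
\[
\frac{\norm{S_R^f(\cdot,\om)}_2^2}{(2R)^{2d}}
=\int_{\R^d}\prod_{j=1}^d\left(\frac{\sin(2\pi R(\omega_j-\xi_j))}{2\pi R(\omega_j-\xi_j)}\right)^2d\sigma_f(\bxi)
\ge\Bigl(\frac2\pi\Bigr)^{2d}\sigma_f(C_r^{\om}).
\]
It remains to use Theorem \ref{thm:twisted} and $\log R\ge\frac13\log(1/r)$.
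\end{proof}

\begin{theorem}\label{thm:corr}
With the same $\alpha$ and some $C=C(\zeta)$, for all $g\in L^2(\XX,\mu)$ and $R\ge2$,
\[
\frac1{R^d}\int_{C_R}\abs{\langle f\circ\phi_{\bs},g\rangle}^2\,d\bs\le C\norm{f}_{\Lip}^2\norm{g}_2^2\log(R)^{-\alpha}.
\]
\end{theorem}

\begin{proof}
Express $\overline{\langle f\circ\phi_{\bs},g\rangle}$ through the spectral measure and use Fubini's theorem:
\begin{align*}
\int_{C_R}\abs{\langle f\circ\phi_{\bs},g\rangle}^2\,d\bs
&=\int_{\R^d}\langle S_R^f(\cdot,\om),g\rangle\,d\overline{\sigma_{f,g}}(\om)\\
&\le\norm{f}_2\norm{g}_2^2\,\sup_{\om}\norm{S_R^f(\cdot,\om)}_2 .
\end{align*}
As $\norm{f}_2\le\norm{f}_{\Lip}$, Theorem \ref{thm:twisted} completes the proof.
\end{proof}

\section{The supremum norm}

Let $f\ne0$ be as in Section 5 and put $\Lambda=\norm{f}_{\Lip}/\norm{f}_\infty$. At the cost of halving the exponents, Theorems \ref{thm:main} and \ref{thm:corr} hold with $\norm{f}_\infty$ in place of $\norm{f}_{\Lip}$ as soon as $\log(1/r)^{\alpha}\ge\Lambda^2$ and $\log(R)^{\alpha/2}\ge\Lambda^2$, respectively. These are the inequalities of \cite[Theorems 6.4 and 6.5]{MM}, with thresholds that depend on $f$. The next proposition shows that this dependence cannot be removed, whatever the constants and exponents.

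\begin{prop}
Let $\zeta$ be any substitution as in Section 2. There are $c>0$, vectors $\om_n\in\R^d$ and smooth cylindrical functions $f_n$ of zero mean, with $\norm{f_n}_\infty\le2$, such that
\[
\liminf_{n\to\infty}\sigma_{f_n}(C_r^{\om_n})\ge c^2\qquad\text{for every }r>0,
\]
and
\[
\lim_{R\to\infty}\lim_{n\to\infty}\frac1{(2R)^d}\int_{C_R}\abs{\langle f_n\circ\phi_{\bs},f_n\rangle}^2\,d\bs\ge c^4 .
\]
\end{prop}

\begin{proof}
The set $\Delta$ of differences between punctures of tiles in a common supertile is countable. By Dirichlet's theorem on simultaneous approximation, there are $\om_n$ with $\abs{\om_n}\to\infty$ and $e[\om_n\cdot\bx]\to1$ for every $\bx\in\Delta$.

Let $h$ be a cylindrical function with smooth profiles $0\le\psi_k\le1$, none of them identically zero, and let $h_n$ have the profiles $e[-\om_n\cdot\bs]\psi_k(\bs)$. The proof of Lemma \ref{lem:ends}(ii) shows that the mean of a cylindrical function is a convex combination of the means of its profiles over the prototiles. Hence $c=\int h\,d\mu>0$, while $c_n=\int h_n\,d\mu\to0$ by the Riemann--Lebesgue lemma. The functions $f_n=h_n-(c_n/c)h$ are smooth and have zero mean, and after discarding finitely many of them, $\norm{f_n}_\infty\le2$.

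If $\bx$ and $\bx'$ are the punctures of tiles of $\bX$ containing $\bs$ and $\bzero$ respectively, then $\bx-\bx'\in\Delta$ and
\[
e[\om_n\cdot\bs]\,h_n(\phi_{\bs}(\bX))\,\overline{h_n(\bX)}=e[\om_n\cdot(\bx-\bx')]\,h(\phi_{\bs}(\bX))\,h(\bX).
\]
By dominated convergence, and since $\norm{f_n-h_n}_\infty\to0$,
\[
e[\om_n\cdot\bs]\,\langle f_n\circ\phi_{\bs},f_n\rangle\longrightarrow\langle h\circ\phi_{\bs},h\rangle\qquad\text{for every }\bs\in\R^d .
\]
By L\'evy's continuity theorem, the translates of $\sigma_{f_n}$ by $-\om_n$ converge weakly to $\sigma_h$. This measure has an atom of mass at least $c^2$ at the origin, which gives the first assertion. In the second assertion, the inner limit is the average of $\abs{\langle h\circ\phi_{\bs},h\rangle}^2$ over $C_R$. By Wiener's lemma this average tends to the sum of the squared masses of the atoms of $\sigma_h$, which is at least $c^4$.
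\end{proof}

\end{document}
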